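\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

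\title[Rigid surfaces with prescribed Chern numbers]{Rigid but not infinitesimally rigid surfaces with prescribed Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every pair of integers with $\frac{51}{8}\chi+5000\le K^2\le 9\chi-812$ is realized by a minimal surface of general type which is rigid but not infinitesimally rigid. If $8\chi\le K^2\le 9\chi-812$, there is such a surface with ample canonical bundle. Regular examples fill a smaller sector, and attain every sufficiently large geometric genus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A compact complex manifold is \emph{rigid} if all its small deformations are isomorphic to it, and \emph{infinitesimally rigid} if $H^1(\Theta)=0$. Morrow and Kodaira \cite[p.~45]{MK} asked for a manifold having the first property without the second. The first ones were found by Bauer and Pignatelli.

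\begin{theorem*}[\cite{BP}]
Let $n\ge8$ be even and prime to $3$. The invariants $K^2=2(n-3)^2$, $p_g=(\frac n2-2)(\frac n2-1)$, $q=0$ are attained by a minimal surface of general type which is rigid and has $H^1(\Theta)\neq0$.
\end{theorem*}

These surfaces form a sparse sequence on the line $K^2=8\chi-6$, and their first order deformations come from $(-2)$-curves. B\"ohning, von Bothmer and Pignatelli \cite{BBP} later found a regular example with ample canonical bundle, with $K^2=1260966$ and $\chi=151802$. Stover and Urz\'ua \cite{SU} constructed a sequence of rigid surfaces with $K^2/\chi\to9$. Theirs are infinitesimally rigid, and $9\chi-K^2$ tends to infinity along the sequence.

By work of Bauer and Catanese \cite{BC}, a compact complex surface which is rigid but not infinitesimally rigid is minimal of general type, with $K^2\ge5\chi$. If $K^2=9\chi$, a surface of general type is a ball quotient \cite{Yau}, hence infinitesimally rigid \cite{CV}. So the geographical problem is the following.

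\begin{question*}
Which pairs of integers with $5\chi\le K^2\le9\chi-1$ are realized by rigid, not infinitesimally rigid surfaces?
\end{question*}

Our main result replaces the sequence of \cite{BP} by all lattice points of a sector, whose upper side is optimal up to an additive constant.

\begin{main}\label{A}
For all integers $\chi,K^2$ with
\[
\tfrac{51}{8}\chi+5000\le K^2\le 9\chi-812
\]
there is a minimal surface of general type with these invariants which is rigid but not infinitesimally rigid.
\end{main}

When the index $K^2-8\chi$ is nonnegative, no $(-2)$-curves are needed.

\begin{main}\label{B}
For all integers $\chi,K^2$ with $8\chi\le K^2\le9\chi-812$ there is a smooth projective surface $S$ with these invariants and ample canonical bundle, whose Kuranishi space is
\[
\Def(S)\cong\Spec\CC[\eps_1,\dots,\eps_d]/(\eps_1^2,\dots,\eps_d^2)\qquad\text{for some }d\ge1.
\]
\end{main}

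The surfaces constructed for these two theorems are irregular. For regular surfaces we prove:

\begin{main}\label{C}
All but finitely many pairs of integers with $\frac{32}{5}\chi\le K^2\le\frac{20}{3}\chi$ are realized by minimal regular surfaces of general type which are rigid but not infinitesimally rigid. In particular such surfaces exist for every sufficiently large $p_g$, and for every sufficiently large $K^2$.
\end{main}

Theorem \ref{A} covers asymptotically $21/32$ of the pairs in the Question. We do not answer the Question completely: we say nothing about slopes $K^2/\chi$ below $51/8$, nor do we determine what happens in the strip $0<9\chi-K^2<812$.

Our surfaces are fibred in the genus $4$ curves $y^5=x^3+ax+b$. The coefficients are determined by a trivalent graph on the base curve, as in the theory of trigonal curves and elliptic surfaces (cf.\ \cite{Deg}). If all faces are decagons one gets ball quotients; fibrations of this kind, which are related to Hirzebruch's surfaces \cite{Hir}, are studied in \cite{CD} and \cite{BC}. We also allow faces with $1$, $4$ or $7$ sides. Each face with $4$ or $7$ sides gives a first order deformation supported on one fibre, and we show that the obstructions to these deformations are independent. This is the strategy applied to nodes in \cite{BP}, following \cite{BW} and \cite{Kas}. The idea of adjusting Chern numbers through singular fibres is taken from Persson \cite{Per} and Chen \cite{Chen}, and our way of joining graphs is modelled on the composition of coset diagrams in \cite{Con}.

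Section 1 contains the rigidity criterion. In Section 2 we construct the surfaces and compute their invariants. Section 3 describes the direct image needed for the criterion, which is then verified in Section 4 under numerical assumptions on the graph. In Section 5 we construct the graphs and deduce the three theorems.

\section{A second order criterion for rigidity}

We write $\Def(X)$ for the Kuranishi space and $T^1(X)=\Ext^1(\Omega^1_X,\cO_X)$, where $\Omega^1_X$ is the sheaf of K\"ahler differentials. We use the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item \cite[Theorems 2.3 and 1.3]{BC} A compact complex manifold is rigid if and only if its Kuranishi space has dimension $0$. A rigid projective surface is either minimal of general type or an infinitesimally rigid Del Pezzo surface.
\item \cite{BW} Let $S\to X$ be the minimal resolution of a projective surface with rational double points. There is a finite morphism $\Def(S)\to\Def(X)$, and $h^1(\Theta_S)$ is at least the number of exceptional curves.
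\end{enumerate}
\end{theorem}

Let $X$ be a projective surface with at most rational double points, and let $f\colon X\to B$ be a morphism with connected fibres onto a smooth curve. Set
\[
\cV:=\Omega^1_X\otimes\omega_X .
\]
For $U\subset B$ open in the Euclidean topology, the Yoneda product with a class $\xi\in T^1(f^{-1}U)$ is a homomorphism
\[
\langle\xi,\cdot\rangle\colon f_*\cV|_U\to R^1f_*\omega_X|_U=\omega_U .
\]

Fix $d\ge1$ points $c_i\in B$ and disjoint small discs $U_i$ around them, and put $U_i^*=U_i\setminus\{c_i\}$. Suppose we are given deformations $\mathfrak X_i$ of $f^{-1}U_i$ over $\CC[\eps]/(\eps^3)$, each with a trivialization modulo $\eps^2$ on $f^{-1}U_i^*$. The second order term of $\mathfrak X_i$ is then a class $\xi_i\in T^1(f^{-1}U_i^*)$.

\begin{theorem}\label{criterion}
Assume that
\begin{enumerate}
\item $R^1f_*\cV$ has finite length, at most $d$;
\item there is a coherent subsheaf $\cW\subset f_*\cV$ of full rank with $\Hom(\cW,\omega_B)=0$, on which each $\langle\xi_i,\cdot\rangle$ is holomorphic at $c_i$;
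\item for each $i$, $\langle\xi_i,\cdot\rangle$ has a pole at $c_i$ on some local section of $f_*\cV$.
\end{enumerate}
Then $\Def(X)\cong\Spec R$, where $R=\CC[\eps_1,\dots,\eps_d]/(\eps_1^2,\dots,\eps_d^2)$. The minimal resolution $S$ of $X$ is a minimal surface of general type which is rigid but not infinitesimally rigid.
\end{theorem}

\begin{proof}
By (2), $\Hom(f_*\cV,\omega_B)=0$, that is, $H^1(f_*\cV)=0$. Serre duality, the Leray spectral sequence and (1) give $\dim T^1(X)=h^1(\cV)\le d$.

Let $X^\circ$ be the complement of the fibres over the $c_i$. Gluing the trivial deformation of $X^\circ$ to the $\mathfrak X_i$, with $\eps=\eps_i$, we get a deformation of $X$ over $R$. Let $\theta_1,\dots,\theta_d\in T^1(X)$ be its Kodaira--Spencer classes.

Suppose that $\sum\lambda_i\theta_i$ extends to a deformation $\mathfrak X$ over $\CC[s]/(s^3)$. We claim that all $\lambda_i$ vanish. On $X^\circ$ the deformation $\mathfrak X$ is trivialized modulo $s^2$, so it defines a class $\xi\in T^1(X^\circ)$. On $f^{-1}U_i$, it agrees modulo $s^2$ with the pull-back of $\mathfrak X_i$ by $\eps=\lambda_is$, so the two differ by an element of $T^1(f^{-1}U_i)$. Hence $\langle\xi-\lambda_i^2\xi_i,\cdot\rangle$ is holomorphic at $c_i$ on all of $f_*\cV$. By (2), $\langle\xi,\cdot\rangle$ is a homomorphism $\cW\to\omega_B$ on the whole of $B$, so it is zero. Now (3) forces $\lambda_i=0$.

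In particular the $\theta_i$ are linearly independent, hence a basis of $T^1(X)$. So $\Spec R$ embeds in $\Def(X)$, and in suitable coordinates the ideal $I$ of $\Def(X)$ is contained in $(\eps_1^2,\dots,\eps_d^2)$. The quadratic parts of the elements of $I$ are linear combinations of the $\eps_i^2$. By the claim they have no common nontrivial zero, so they span all the $\eps_i^2$. Nakayama's lemma gives $I=(\eps_1^2,\dots,\eps_d^2)$. The assertions on $S$ follow from Theorem \ref{known}.
\end{proof}

\section{Fibrations of genus four attached to trivalent maps}

\begin{definition}
A \emph{map} is a cell decomposition of a closed connected oriented real surface all of whose vertices are trivalent. Loops and multiple edges are allowed. The \emph{width} of a face is its number of sides, counted with multiplicity. Let $n_w$ be the number of faces of width $w$, and $n=\sum n_w$. The map is \emph{admissible} if all widths belong to $\{1,4,7,10\}$ and
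\[
n_1+4n_4+7n_7+10n_{10}=30\mu,\qquad\mu\in\ZZ .
\]
\end{definition}

Fix an admissible map. Riemann's existence theorem gives a curve $B$ and a morphism $J\colon B\to\PP^1$ of degree $30\mu$, branched only over $0,1,\infty$. All ramification indices over $0$ equal $3$, all those over $1$ equal $2$, and those over $\infty$ are the widths. We call the poles of $J$ \emph{cusps}. The genus $g$ of $B$ satisfies
\begin{equation}\label{genus}
2g-2=5\mu-n .
\end{equation}

Write $J^*(0)=3D_0$ and $J^*(1)=2D_1$. The line bundle $\cO_B(D_1-D_0)$ has degree $5\mu$; let $M$ be a fifth root of it. Then $M^{10}\cong\cO_B(D_0)$ and $M^{15}\cong\cO_B(D_1)$. Choose sections $a$ of $M^{10}$ and $b$ of $M^{15}$ with divisors $D_0$ and $D_1$, scaled so that $J=4a^3/(4a^3+27b^2)$. Let $\bar X\to B$ be the surface
\[
y^5=F(x):=x^3+ax+b
\]
in the $\PP(1,3,5)$-bundle compactifying $M^3\oplus M^5$, with $y\in M^3$ and $x\in M^5$. It is smooth over $B$ along the section at infinity $\Sigma$. Away from the cusps its fibres are smooth of genus $4$. The group $\ZZ/5$ acts on the coordinate $y$. The relative form
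\[
\varphi:=dx/y^4
\]
vanishes to order $6$ along $\Sigma$, and gives $\omega_{\bar X/B}\cong\cO(6\Sigma)\otimes M^7$.

Near a cusp of width $w$, let $x_0\neq0$ be the critical point of $F$ which specializes to its double root. The function $F(x_0)$ vanishes to order $w$ at the cusp. So there are a local coordinate $t$ on $B$ and a function $z=(x-x_0)\cdot(\text{unit})$ for which the equation of $\bar X$ is
\[
y^5=z^2+t^w .
\]
This is smooth if $w=1$. For $w=4,7,10$ we perform the weighted blow-up of the origin in which $(t,y,z)$ have weights $(1,1,2)$, $(2,3,7)$, $(1,2,5)$ respectively. We denote the result by $f\colon X\to B$, its relative dualizing sheaf by $\omega_f$, and its minimal resolution by $S$.

The exceptional curve $E$ meets the strict transform of the fibre in one point. Around this point we have the following charts, in which $E=\{u=0\}$ and the strict transform is $\{v=0\}$:
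\begin{equation}\label{charts}
\begin{array}{c|c|l|l}
w&\text{coordinates}&(t,y,z)&\\ \hline
4&(r,v)&(uv,\ u,\ u^2r)&u=r^2+v^4\\
7&(r,v)&(u^2v,\ u^3,\ u^7r)&u=r^2+v^7\\
10&(u,v)&(uv,\ u^2Y,\ u^5Y^2)&Y^5=Y^4+v^{10},\ Y(0)=1.
\end{array}
\end{equation}
For $w=7$ the chart has to be divided by $(r,v)\mapsto(\zeta r,\zeta^2v)$, $\zeta^3=1$, so $X$ has a point of type $A_2$ there.

The rest of $E$ lies in the chart belonging to $t$. There the equation is $uy_1^5=z_1^2+1$ for $w=4,7$ (divided by a free involution if $w=7$), and $y_1^5=z_1^2+1$ for $w=10$. So both $X$ and the reduced fibre are smooth there. The curve $E$ consists of two rational curves if $w=4$, of one unibranch rational curve if $w=7$, and of a smooth curve of genus $2$ if $w=10$. The remaining component of the fibre is homeomorphic to a curve of genus $2$, as is the whole fibre when $w=1$.

Up to a unit, $\varphi\wedge dt=dy\wedge dt/z$. From \eqref{charts} one reads off, for $w=4,7,10$ respectively:
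\begin{equation}\label{poles}
\operatorname{ord}_E\varphi=-1,\,-3,\,-3,\qquad E^2=-2,\,-\tfrac13,\,-1,\qquad \omega_f\cdot E=2,\,1,\,3 .
\end{equation}
On the remaining component $\omega_f$ has degree $4,4,3$, and $E$ has degree $2,\frac23,1$. Let $D$ be the sum of the curves $E$ over the cusps of width $7$. It follows that $\omega_f$ and $\omega_f(-D)$ are $f$-ample.

\begin{proposition}\label{invariants}
The invariants $\chi=\chi(\cO_S)$ and $k:=9\chi-K_S^2$ are given by
\[
60\chi=-47n_1+22n_4+91n_7+100n_{10},\qquad 20k=27n_1+58n_4+69n_7 .
\]
\end{proposition}

\begin{proof}
Adjunction gives $\Sigma^2=-\mu$, so $\omega_{\bar X/B}^2=48\mu$. By \eqref{poles} and the description of the fibres,
\begin{align*}
K_S^2&=48\mu+12(2g-2)-2n_4-3n_7-9n_{10},\\
c_2(S)&=6(2g-2)+4n_1+6n_4+7n_7+n_{10}.
\end{align*}
By \eqref{genus} this reads $5K_S^2=-42n_1+2n_4+51n_7+75n_{10}$ and $c_2(S)=-n_1+4n_4+8n_7+5n_{10}$. Now apply Noether's formula.
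\end{proof}

\section{The direct image of $\Omega^1_X\otimes\omega_X$ and its eigensheaves}

On a smooth fibre, the $x^iy^j\varphi^2$ with $5i+3j\le12$ form a basis of the quadratic differentials. The exponent $j$ determines the character of $\ZZ/5$, and $j=3$ gives the trivial one. We shall use the following orders of vanishing at the cusps:
\begin{equation}\label{orders}
\begin{array}{c|cccc}
w&1&4&7&10\\ \hline
m_0&1&3&4&6\\
m_1&1&2&3&4\\
m_2&1&1&2&2\\ \hline
m_0'&1&4&5&6\\
m_\omega&0&1&2&3
\end{array}
\end{equation}

\begin{definition}
For $0\le j\le4$, consider the differentials $P(x)y^j\varphi^2$, where $P=\sum_{5i+3j\le12}p_ix^i$ and $p_i$ is a local section of $M^{14-5i-3j}$. Let $\cQ_j$ be the sheaf of those satisfying the following conditions:
\begin{itemize}
\item if $j\le2$, then $P(x_0)$ vanishes to order at least $m_j$ at each cusp;
\item if $j=0$, then moreover $P'(x_0)$ vanishes at the cusps of width $>1$;
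\item if $j=3$, then $P=p_0$ vanishes at the cusps of width $\neq7$.
\end{itemize}
Replacing $m_0$ by $m_0'$ defines a subsheaf $\cQ_0'\subset\cQ_0$.
\end{definition}

Let $\pi\colon f_*\cV\to f_*\omega_f^2\otimes\omega_B$ be induced by $\Omega^1_X\to\omega_f$. Its kernel contains $f_*\omega_f\otimes\omega_B^2$ as a subsheaf of full rank.

\begin{proposition}\label{direct}
The sheaf $R^1f_*\cV$ has length at most $n_4+n_7$. The image of $\pi$ contains $(\cQ_0\oplus\cQ_1\oplus\cQ_2\oplus\cQ_4)\otimes\omega_B$ as a subsheaf of full rank.
\end{proposition}

\begin{proof}
Since $X$ is a normal local complete intersection, $\cV$ is torsion free. Let $\cG$ be its reflexive hull. At the $A_2$ points, the sheaves in the next sequence are the sheaves of $\ZZ/3$-invariant sections in the chart \eqref{charts}. Let $Z$ be the zero scheme of $dt$, or of $dt/u$ if $w=7$. It is supported on one point over each cusp, and the Koszul complex gives
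\begin{equation}\label{koszul}
0\to\omega_f(D)\otimes f^*\omega_B^2\to\cG\to I_Z\,\omega_f^2(-D)\otimes f^*\omega_B\to0 .
\end{equation}

\emph{Step 1: restriction to $Z$.} A local generator of $\omega_f^2(-D)$ at $Z$ is $\varphi^2$, $u^2\varphi^2$, $u^7\varphi^2$, $u^6\varphi^2$ for $w=1,4,7,10$ respectively. We call the quotient of a differential by this generator its \emph{local function}. Up to units, the local generators of the $\cQ_j$ are $\varphi^2$ times
\begin{equation}\label{generators}
t^{m_0},\ tz,\ z^2;\qquad t^{m_1}y,\ zy;\qquad t^{m_2}y^2,\ zy^2;\qquad ty^3;\qquad y^4,
\end{equation}
with $z$ in place of $tz$ if $w=1$, and $y^3$ in place of $ty^3$ if $w=7$.

$\underline{w=1}$: Here $I_Z=(z,y^4)$. It contains the list \eqref{generators}, and $1,y,y^2,y^3$ span $\cO_Z$.

$\underline{w=4}$: Here $I_Z=(rv,\,r^2+5v^4)$, and $\cO_Z$ has the basis $1,v,v^2,v^3,u,r$. The local functions of \eqref{generators} lie in $(ur,uv)\subset I_Z$. Those of $y^2,ty,t^2,y^3,z$ are $1,v,v^2,u,r$.

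$\underline{w=7}$: Here
\begin{equation}\label{dt}
dt/u=4rv\,dr+(r^2+15v^7)\,dv ,
\end{equation}
so $\cO_Z$ has the basis $1,v,\dots,v^7,r$. Local functions of invariant sections transform like $r$ under $\ZZ/3$, and this eigenspace of $\cO_Z$ has the basis $r,v^2,v^5$. The local functions of \eqref{generators} lie in $(u^2,uv^2)\subset(ur,uv)\subset I_Z$. Those of $z$ and $t^2y$ are $r$ and $v^2$.

$\underline{w=10}$: Here $I_Z=(u,v)$. The local functions of \eqref{generators} lie in $I_Z$, and that of $y^3$ is a unit.

Hence all $\cQ_j$ are contained in $\cQ:=f_*(I_Z\,\omega_f^2(-D))$. Moreover, the restriction map from $f_*\omega_f^2(-D)$ to $Z$ has a cokernel of length at most $n_4+n_7$. This cokernel is $R^1f_*(I_Z\,\omega_f^2(-D))$, because $R^1f_*\omega_f^2(-D)=0$ by relative Kawamata--Viehweg vanishing.

\emph{Step 2: the connecting homomorphism.} The sheaf $f_*\cO_X(-D)$ is the ideal of the cusps of width $7$, and $R^1f_*\cO_X(-D)\subset R^1f_*\cO_X$ is locally free. By relative duality, $R^1f_*\omega_f(D)$ is a line bundle of degree $n_7$. Up to a twist, the connecting homomorphism of \eqref{koszul} is
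\[
\partial\colon\cQ\to R^1f_*\omega_f(D)\otimes\omega_B .
\]
Generically it is dual to the Kodaira--Spencer map. It is nonzero, since $J$ is not constant and a given curve of genus $4$ occurs for only finitely many values of $J$. Being $\ZZ/5$-equivariant, $\partial$ kills the nontrivial eigensheaves and is nonzero on $\cQ_3$. By \eqref{genus},
\[
\deg\cQ_3=5\mu-n+n_7=2g-2+n_7 ,
\]
so $\partial$ maps $\cQ_3$ isomorphically onto its target. This proves both assertions with $\cG$ in place of $\cV$.

\emph{Step 3: the $A_2$ points.} Write a local section of $\cG$ as $\eta=(G_1\,dr+G_2\,dv)\otimes(dr\wedge dv)$, and let $[\,\cdot\,]G$ denote the coefficient of a monomial in $G$. Set
\[
\lambda_0(\eta)=[v]G_1-[r]G_2,\qquad\lambda_1(\eta)=[rv^2]G_1-[r^2v]G_2 .
\]
The module $\Omega^1_X$ is generated by $r^2dr$, $v^2dv$ and $v\,dr+r\,dv$ over the ring of invariants. It therefore contains every invariant monomial $1$-form other than $v\,dr$, $r\,dv$, $rv^2dr$, $r^2v\,dv$. It also contains the sum of the first two of these, and the sum of the last two. So $\eta$ lies in $\cV$ whenever $\lambda_0(\eta)=\lambda_1(\eta)=0$.

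The section $\eta_1=t\varphi\otimes dt^2$ of $f_*\cG$ is a unit times $v\,(dt/u)\otimes(dr\wedge dv)$. By \eqref{dt} it has $\lambda_0=0$ and $\lambda_1\ne0$.

For any $\eta$, the local function of its image under \eqref{koszul} is a unit times
\[
h=(r^2+15v^7)G_1-4rvG_2,
\]
and we have $[v^8]h=15[v]G_1$ and $[r^2v]h=[v]G_1-4[r]G_2$. The differential $ty^2\varphi^2$ has local function $uv\in I_Z$, so by Step 2 it lifts to a section $\eta_0$ of $f_*\cG$. For this section $[v^8]h=[r^2v]h=:c\neq0$, whence $\lambda_0(\eta_0)=\frac c{15}+\frac{7c}{30}\ne0$.

Thus $f_*\cG\to f_*(\cG/\cV)$ is surjective, and $R^1f_*\cV=R^1f_*\cG$. Finally, let $\eta$ lift a section of $\cQ_j\otimes\omega_B$ with $j\ne3$. Then $h\in(u^2,uv^2)$, so $[v^8]h=[r^2v]h=0$ and $\lambda_0(\eta)=0$. Subtracting a multiple of $\eta_1$, we get a lift in $f_*\cV$.
\end{proof}

\section{The deformations of $X$ and $S$}

In this section we prove the following.

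\begin{theorem}\label{rigidity}
Take an admissible map with $d:=n_4+n_7\ge1$ such that
\begin{enumerate}
\item[(i)] either $g\ge2$, or $g=0$ and $3\mu>2n_{10}+28$;
\item[(ii)] $4\mu>n_4+n_7+n_{10}$;
\item[(iii)] one of the following holds:
\begin{enumerate}
\item[(a)] $n_7=0$, $\ 25\mu>4n_1+16n_4$ and $25\mu>8n_1+4n_4$;
\item[(b)] $11\mu>4n_1+16n_4$ and $17\mu>10n_1$.
\end{enumerate}
\end{enumerate}
Then the conclusions of Theorem \ref{criterion} hold. If $g=0$, then $S$ is regular. If $g\ge2$ and $n_7=0$, then $S=X$ and $K_S$ is ample.
\end{theorem}

The vanishing required by the criterion comes from a semistability argument. Let $\cL$ be a line bundle on $B$, and let $m=(m_c)$ assign a nonnegative integer to each cusp. Denote by $\cF(\cL,m)\subset\cL\oplus(\cL\otimes M^{-5})$ the sheaf of polynomials $P=p_0+p_1x$ such that $P(x_0)$ vanishes to order at least $m_c$ at each cusp $c$.

\begin{lemma}\label{stable}
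Suppose that for some rational number $\theta\in[\frac16,\frac56]$
\[
\deg\cL>\left(\tfrac52+15\theta\right)\mu+\sum_c\max(m_c-\theta w_c,0),
\]
where $w_c$ is the width of $c$. Then $\Hom(\cF(\cL,m),\cO_B)=0$.
\end{lemma}

\begin{proof}
We may make a finite base change, multiplying $m_c$ and $w_c$ by the ramification indices. So, giving up admissibility, we may assume that $J$ is Galois and that the $\theta w_c$ are integers. Put $N=M^5$ and $\nu=\deg N=5\mu$. The divisor of the rational section $b/a$ of $N$ is Galois invariant, and we linearize $N$ by declaring $b/a$ invariant. Then $a$ and $b$ are invariant, since $a^3/b^2$ is a function of $J$.

The bundle $\cE=\cF(\cO_B,(\theta w_c))$ is equivariant, of slope $-(\frac12+3\theta)\nu$. We claim that it is semistable. Otherwise its destabilizing line subbundle is invariant. It is then generically spanned by $P_0(a,b)+P_1(a,b)x$, where $P_0,P_1$ are coprime polynomials which are homogeneous of weights $e\ge0$ and $e-1$, with $a,b$ of weights $2,3$. As $a$ and $b$ have no common zero, this vector spans a subbundle $N^{-e}\subset\cO_B\oplus N^{-1}$.

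If $P_0+P_1x_0$ does not vanish at the cusps, then $N^{-e}\cap\cE$ has degree $-(e+6\theta)\nu\le-6\theta\nu$. If it vanishes there, then $P_0$ and $P_1$ are both nonzero. In that case $e\ge3$, since no monomial has weight $1$, and the degree is at most $-3\nu$. For $\frac16\le\theta\le\frac56$ neither bound exceeds the slope of $\cE$. This proves the claim.

Now $\cF(\cL,m)$ contains $\cE\otimes\cL\left(-\sum\max(m_c-\theta w_c,0)\,c\right)$. This is semistable of rank $2$ and positive slope, so it has no nonzero homomorphism to $\cO_B$.
\end{proof}

\begin{proposition}\label{vanishing}
Under assumptions (i)--(iii), none of the sheaves $f_*\omega_f\otimes\omega_B$, $\cQ_0'$, $\cQ_1$, $\cQ_2$, $\cQ_4$ has a nonzero homomorphism to $\cO_B$.
\end{proposition}

\begin{proof}
By \eqref{charts} and \eqref{poles}, $f_*\omega_f$ contains the subsheaf of full rank
\[
\cF(M^7,m_\omega)\,\varphi\ \oplus\ M^4\Big(-\sum_{w_c=10}c\Big)\,y\varphi\ \oplus\ M\,y^2\varphi .
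\]
After twisting by $\omega_B$, the last two summands have degree at least $\mu+2g-2>0$. To the first we apply Lemma \ref{stable} with $\cL=M^7\otimes\omega_B$. For $\theta=\frac3{10}$ its hypothesis reads $2g-2>0$. For $\theta=\frac27$ and $g=0$ it reads $3\mu>2n_{10}+28$.

The line bundle $\cQ_4\cong M^2$ has positive degree, and $\cQ_j\cong\cF(M^{14-3j},m_j)$ for $j=1,2$.

In $\cQ_0'$, the multiples of $F'(x)\varphi^2$ form a line bundle of degree $4\mu-n_4-n_7-n_{10}$, which is positive by (ii). So any homomorphism $\psi\colon\cQ_0'\to\cO_B$ kills them. If $P$ is a section of $\cF(M^{14},m_0')$ near a cusp, then $\big(P-\frac{P'(x_0)}{F''(x_0)}F'\big)\varphi^2$ lies in $\cQ_0'$. Hence $\psi$ defines a homomorphism $\cF(M^{14},m_0')\to\cO_B$, and is determined by it.

It remains to apply Lemma \ref{stable} to three sheaves. The table gives a choice of $\theta$ and the resulting hypothesis of the lemma.
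\[
\begin{array}{c|cl|cl}
&\multicolumn{2}{c|}{\text{case (a)}}&\multicolumn{2}{c}{\text{case (b)}}\\ \hline
\cF(M^{14},m_0')&3/5&25\mu>4n_1+16n_4&5/7&11\mu>4n_1+16n_4\\
\cF(M^{11},m_1)&2/5&25\mu>6n_1+4n_4&3/7&29\mu>8n_1+4n_4\\
\cF(M^{8},m_2)&1/5&25\mu>8n_1+2n_4&2/7&17\mu>10n_1
\end{array}
\]
In each case the three inequalities follow from (iii).
\end{proof}

Next we construct the local deformations. Let $U$ be a small disc around a cusp $c$ of width $4$ or $7$, and trivialize $M$ on it. Put $\sigma=1$ if $w=4$ and $\sigma=t$ if $w=7$. Deform $\bar X$ over $U$ to
\begin{equation}\label{family}
(y+\eps\sigma)^4(y-4\eps\sigma)=F(x).
\end{equation}
With $\tilde y=y+\eps\sigma$, the local equation becomes $\tilde y^5-5\eps\sigma\tilde y^4=z^2+t^w$. Give $(t,\tilde y,z)$ the weights of Section 2. Then $\sigma\tilde y^4$ has the same weight as $z^2$, so the weighted blow-up of \eqref{family} is a flat deformation $\mathfrak X_c$ of $f^{-1}U$.

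The left side of \eqref{family} equals $y^5-10\eps^2\sigma^2y^3$ modulo $\eps^3$. So $\mathfrak X_c$ is trivialized modulo $\eps^2$ over $U^*$. Let $\xi_c$ be its second order term.

\begin{lemma}\label{residue}
The pairing $\langle\xi_c,\cdot\rangle$ factors through $\pi$. It vanishes on $\cQ_j\otimes\omega_B$ for $j=1,2,4$. It is holomorphic at $c$ on $\cQ_0'\otimes\omega_B$, and has a simple pole on $t^{m_0}\varphi^2\otimes dt$.
\end{lemma}

\begin{proof}
Up to a nonzero constant, $\xi_c$ is the class of the first order deformation $y^5+\eps\sigma^2y^3=F(x)$ of the family of curves over $U^*$. It is represented by vertical vector fields. So the pairing factors through $\pi$, and is the Serre pairing on each fibre.

Let $e_1,e_2,e_3$ be the roots of $F$. Near the points $(e_i,0)$ we trivialize the deformation by keeping $y$ fixed. Elsewhere, including at infinity, we keep $x$ fixed. The resulting cocycle is $\pm\sigma^2y^3F'(x)^{-1}\frac{d}{dx}$. Up to sign, its pairing with $P(x)y^j\varphi^2$ is
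\[
\sigma^2\sum_i\operatorname{Res}_{(e_i,0)}\frac{P(x)y^j\,dx}{F'(x)F(x)} .
\]
This is zero for $j>0$, and equals $5\sigma^2\sum_iP(e_i)/F'(e_i)^2$ for $j=0$.

The two roots which come together are given by $z=\pm\sqrt{-t^w}$, and near them $F'$ is $z$ times a unit. For $P=1$ the expression therefore has a pole of order exactly $4$ if $w=4$, and exactly $5$ if $w=7$. In both cases this order is $m_0'=m_0+1$. For $P=x-x_0$ the polar terms of the two roots cancel, and for $P=(x-x_0)^2$ each term is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
We apply Theorem \ref{criterion} to the deformations $\mathfrak X_c$ and to
\[
\cW=\pi^{-1}\big((\cQ_0'\oplus\cQ_1\oplus\cQ_2\oplus\cQ_4)\otimes\omega_B\big).
\]
By Proposition \ref{direct}, condition (1) holds, $\cW$ has full rank, and $\pi$ maps $\cW$ onto the displayed direct sum. By Proposition \ref{vanishing}, a homomorphism $\cW\to\omega_B$ vanishes on $f_*\omega_f\otimes\omega_B^2$, hence on $\ker\pi$, and is then zero. The rest of condition (2), and condition (3), follow from Lemma \ref{residue}, since $t^{m_0}\varphi^2\otimes dt$ is in the image of $\pi$.

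If $g=0$, then $q(S)=\dim\Hom(f_*\omega_f,\cO_B)$. This is zero by Proposition \ref{vanishing}, as $\omega_B$ embeds in $\cO_B$. If $n_7=0$, then $X$ is smooth. If moreover $g\ge2$, every rational curve lies in a fibre, where $K_S$ is ample. So there are no $(-2)$-curves, and $K_S$ is ample.
\end{proof}

\section{Examples with given invariants}

We call $(n_1,n_4,n_7,n_{10})$ the \emph{type} of a map. A \emph{lollipop} is an edge, its stem, with a loop at one end bounding a monogon. To \emph{plant} a lollipop in a face on one of its sides means to attach it, inside that face, to a new vertex on that side. The width of the face grows by $4$, and the width of the face across that side grows by $1$. A \emph{cap} is a heptagon obtained by planting a lollipop in a triangle.

We use four maps, each having at least two caps.

\begin{itemize}
\item[$T_1$:] Identify the opposite sides of a hexagon, truncate one vertex, and plant a lollipop in the new triangle. This is a map on a torus with widths $10,7,1$. Let $T_1$ be a connected unramified double cover of it. Its type is $(2,0,2,2)$.

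\item[$T_2$:] Plant lollipops on two opposite edges of a tetrahedron. The type is $(2,2,2,0)$.

\item[$T_3$:] Choose two square faces of a triangular prism. Plant a lollipop in the top triangle on its side adjacent to the first square, and one in the bottom triangle on its side adjacent to the second. Then plant one in each of the two chosen faces, on their common edge. The type is $(4,1,2,2)$.

\item[$T_4$:] Take the trivalent polyhedron with faces $1,\dots,8$ whose vertices are the triples of faces
\[
\underline{1}25,\ 1\underline{2}7,\ 34\underline{6},\ \underline{3}78,\ \underline{4}58,\ 156,\ 167,\ 258,\ 278,\ 348,\ 367,\ 456 .
\]
The faces $1,\dots,4$ are quadrilaterals and the others are pentagons. Truncate the first five vertices. In each new triangle plant a lollipop on the side adjacent to the underlined face. All eight original faces become heptagons, so the type is $(5,0,13,0)$.
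\end{itemize}

Two caps can be \emph{joined} as follows. Remove their two monogons, glue the two boundary loops compatibly with the orientations so that the ends of the stems match, and erase the loop and its vertex. The stems become a single edge, and the two heptagons become one decagon. So a join subtracts $(2,0,2,-1)$ from the total type.

Take $\alpha,\beta,\gamma,\delta$ copies of $T_1,T_2,T_3,T_4$ respectively, and select two caps in each. Joining the copies in a cycle gives the \emph{closed chain}. It has genus $\alpha+1$ and type
\[
\alpha(0,0,0,3)+\beta(0,2,0,1)+\gamma(2,1,0,3)+\delta(3,0,11,1).
\]
For the closed chain, with $\chi$ and $k$ as in Proposition \ref{invariants}, we get
\begin{equation}\label{chik}
\begin{gathered}
5\mu=5\alpha+3\beta+6\gamma+15\delta,\\
5\chi=25\alpha+12\beta+19\gamma+80\delta,\qquad 5k=29\beta+28\gamma+210\delta .
\end{gathered}
\end{equation}
The quantities occurring in Theorem \ref{rigidity} are
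\begin{equation}\label{conditions}
\begin{aligned}
3\mu-2n_{10}&=-3\alpha-\tfrac15\beta-\tfrac{12}5\gamma+7\delta,\\
4\mu-n_4-n_7-n_{10}&=\alpha-\tfrac35\beta+\tfrac45\gamma,\\
25\mu-4n_1-16n_4&=25\alpha-17\beta+6\gamma+63\delta,\\
25\mu-8n_1-4n_4&=25\alpha+7\beta+10\gamma+51\delta,\\
11\mu-4n_1-16n_4&=11\alpha-\tfrac{127}5\beta-\tfrac{54}5\gamma+21\delta,\\
17\mu-10n_1&=17\alpha+\tfrac{51}5\beta+\tfrac25\gamma+21\delta .
\end{aligned}
\end{equation}
Omitting one join gives the \emph{open chain}, which has genus $\alpha$. This adds $(2,0,2,-1)$ to the type, and $(1,-1,48)$ to $(5\mu,5\chi,5k)$.

\begin{lemma}\label{solve}
Let $\chi\ge k\ge812$ be integers. There is an admissible closed chain with invariants $(\chi,k)$ and with $\alpha\ge1$, $\gamma\ge1$, $\delta=0$.
\end{lemma}

\begin{proof}
The interval $(\frac{5k}{29},\frac{5k}{28}]$ has length $\frac{5k}{812}\ge5$. So it contains an integer $\ell$ with $43\ell\equiv\chi+7k\pmod5$. Set
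\[
\beta=5k-28\ell\ge0,\qquad\gamma=29\ell-5k\ge1,\qquad\alpha=\tfrac15(\chi+7k-43\ell).
\]
Then \eqref{chik} holds with $\delta=0$ and $\mu=\alpha-3k+18\ell\in\ZZ$. Finally, $\chi\ge k$ gives
\begin{equation}\label{alpha}
25\alpha=5\chi-12\beta-19\gamma\ge17\beta+9\gamma>0 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $k=9\chi-K^2$, so that $\chi\ge k\ge812$, and take the chain of Lemma \ref{solve}. It has $g\ge2$, $n_7=0$ and $n_4\ge1$. By \eqref{alpha}, the second, third and fourth expressions in \eqref{conditions} are positive. So Theorem \ref{rigidity} applies, with (iii)(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $k=9\chi-K^2$. The hypothesis says that $k\ge812$ and $21\chi-8k\ge40000$. Write $(\chi,k)=(\chi',k')+\delta(16,42)$ with $\delta\ge0$ and $812\le k'\le853$. Then $21\chi'-8k'\ge40000$, which implies $\chi'\ge\frac52k'$.

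Take $\alpha,\beta,\gamma$ from Lemma \ref{solve} applied to $(\chi',k')$. The closed chain with multiplicities $\alpha,\beta,\gamma,\delta$ is admissible and has invariants $(\chi,k)$, with $g\ge2$ and $n_4\ge1$. From $\chi'\ge\frac52k'$ we get $25\alpha\ge60\beta+51\gamma$. Hence the second, fifth and sixth expressions in \eqref{conditions} are positive. So Theorem \ref{rigidity} applies, with (iii)(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use open chains with $\alpha=0$ and $\gamma=2\beta+4+5s$, where $s$ is an integer. They are admissible of genus $0$, and
\[
(\chi,k)=(15,32)+\beta(10,17)+s(19,28)+\delta(16,42).
\]
The vectors $(19,28)$ and $(16,42)$ have determinant $350$, while $(10,17)$ and $(19,28)$ have determinant $-43$. So the three vectors generate $\ZZ^2$, and every pair $(\chi,k)$ can be written in this way with $0\le\beta<350$ and $s,\delta\in\ZZ$.

The sector of the theorem is $\frac73\chi\le k\le\frac{13}5\chi$. Its two boundary rays correspond to $s/\delta=\frac27$ and $s/\delta=\frac2{107}$. So as $\chi\to\infty$ in the sector, we have $\delta\to\infty$ and
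\[
\tfrac{10}{107}\delta-O(1)\le\gamma\le\tfrac{10}{7}\delta+O(1).
\]
In particular $\gamma$ and $\delta$ are eventually positive. The first, second, fifth and sixth expressions in \eqref{conditions} tend to $+\infty$, and passing to the open chain changes them only by constants. Hence Theorem \ref{rigidity} applies, with $g=0$ and (iii)(b), for all large $\chi$. The last assertion follows because $p_g=\chi-1$, and both coordinates take all sufficiently large values on the lattice points of the sector.
\end{proof}

\begin{thebibliography}{BBP22}

\bibitem[BC18]{BC} I. Bauer and F. Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. 333 (2018), 620--669; arXiv:1609.08128.

\bibitem[BP21]{BP} I. Bauer and R. Pignatelli, \emph{Rigid but not infinitesimally rigid compact complex manifolds}, Duke Math. J. 170 (2021), 1757--1780; arXiv:1805.02559.

\bibitem[BBP22]{BBP} C. B\"ohning, H.-C. Graf von Bothmer and R. Pignatelli, \emph{A rigid, not infinitesimally rigid surface with $K$ ample}, Boll. Unione Mat. Ital. 15 (2022), 57--85; arXiv:2010.14371.

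\bibitem[BW74]{BW} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.

\bibitem[CV60]{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960), 472--507.

\bibitem[CD16]{CD} F. Catanese and M. Dettweiler, \emph{Vector bundles on curves coming from variation of Hodge structures}, Internat. J. Math. 27 (2016), no.~7.

\bibitem[Che91]{Chen} Z. Chen, \emph{The existence of algebraic surfaces with preassigned Chern numbers}, Math. Z. 206 (1991), 241--254.

\bibitem[Con80]{Con} M. Conder, \emph{Generators for alternating and symmetric groups}, J. London Math. Soc. (2) 22 (1980), 75--86.

\bibitem[Deg12]{Deg} A. Degtyarev, \emph{Topology of algebraic curves: an approach via dessins d'enfants}, De Gruyter, 2012.

\bibitem[Hir83]{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983, 113--140.

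\bibitem[Kas77]{Kas} A. Kas, \emph{Ordinary double points and obstructed surfaces}, Topology 16 (1977), 51--64.

\bibitem[MK71]{MK} J. Morrow and K. Kodaira, \emph{Complex manifolds}, Holt, Rinehart and Winston, 1971.

\bibitem[SU19]{SU} M. Stover and G. Urz\'ua, \emph{Rigid surfaces arbitrarily close to the Bogomolov--Miyaoka--Yau line}, arXiv:1909.00435.

\bibitem[Per81]{Per} U. Persson, \emph{Chern invariants of surfaces of general type}, Compositio Math. 43 (1981), 3--58.

\bibitem[Yau77]{Yau} S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.

\end{thebibliography}

\end{document}
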